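\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{{\cal C}}
\newcommand{\K}{{\cal K}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title{Vanishing of factorization homology for algebras over the little
2-cubes operad.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent
ABSTRACT: By the solution of Deligne's conjecture, a Hochschild cochain
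complex is an $E_2$-algebra, and so it has a factorization homology on every
framed surface.  We ask when the factorization homology of a nonzero
$E_2$-algebra can be zero.  We show that this never happens on an open surface
if the underlying associative algebra is smooth, or is formal with finitely
generated homotopy.  We also construct a colimit of topological Hochschild
cohomology spectra whose factorization homology is zero exactly on the
surfaces of positive genus.
\end{quotation}

\section{Introduction.}

We begin with some background.  An {\it $E_2$-algebra} is an algebra over the
little 2-cubes operad $\C_2$.  McClure and Smith \cite{MS} showed that the
Hochschild cochains of an associative ring, and the topological Hochschild
cohomology of an associative ring spectrum, have such a structure.  If $R$ is
an $E_2$-algebra and $\Sigma$ is a framed surface, one can form the
{\it factorization homology}
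\[
\int_\Sigma R
\]
by labeling disks in $\Sigma$ with elements of $R$ (see \cite{AF} and
\cite[Section 5.5]{HA}).  The plane gives $R$, the annulus with its product
framing gives $\THH(R)$, and the torus with its product framing gives
$\THH(\THH(R))$.

When $R$ is commutative there is a retraction $\int_\Sigma R\rightarrow R$, so
$\int_\Sigma R$ cannot be zero unless $R$ is.  For an $E_2$-algebra we get such
a retraction from an embedding of $\Sigma$ in the plane that preserves the
framing.  But most framed surfaces have no such embedding, and even the annulus
that defines $\THH$ has none.  Thus it is not clear that these invariants of a
nonzero $E_2$-algebra are nonzero.

By an {\it open surface} we mean the interior of a compact connected surface
with nonempty boundary.  A choice of an interval in the boundary makes
$\int_\Sigma R$ a right $R$-module.  We call $R$ {\it tame} if the localizing
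subcategory generated by the diagonal bimodule is generated by perfect
bimodules.  This condition involves only the underlying associative algebra.
It holds if $R$ is homologically smooth, and it holds if $R$ is a formal
algebra over a field with finitely generated homotopy ring (Section
\ref{sec3}).  Our first main result is

\begin{theorem}\label{one}
Let $R$ be a tame $E_2$-algebra over a commutative ring spectrum, and let
$\Sigma$ be an open surface with any framing.  Then
\[
\Bigl(\int_\Sigma R\Bigr)\otimes_R X\neq 0
\]
for every nonzero left $R$-module $X$.
\end{theorem}

The second main result shows that some hypothesis is needed, and that in the
formal case finite generation cannot be omitted.

\begin{theorem}\label{two}
There is an $E_2$-ring spectrum $W$, which is a colimit of tensor powers of
the topological Hochschild cohomology of $S[x]$, with the following properties.

{\bf (i)} The unit map $S\rightarrow W$ has a retraction.

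{\bf (ii)} If $k$ is a field then $W\otimes k$ is formal as an associative
algebra.  Its homotopy ring is
$k[x_1,x_2,\ldots]\otimes\Lambda(\xi_1,\xi_2,\ldots)$.

{\bf (iii)} If $\Sigma$ is a connected framed surface, open or closed, then
$\int_\Sigma W=0$ if and only if $\Sigma$ has positive genus.
\end{theorem}

In particular $\THH(W)\neq0$ and $\THH(\THH(W))=0$.  By part (i), $W$ stays
nonzero after smashing with any nonzero spectrum, so the vanishing is not an
accident of one characteristic or one chromatic height.

Algebras over the framed little disks operad can be integrated over oriented
surfaces, and for these we obtain a complete answer.

\begin{corollary}\label{cor}
An oriented open surface $\Sigma$ is planar if and only if
$\int_\Sigma R\neq0$ for every nonzero framed $E_2$-algebra $R$ over $\Q$.
\end{corollary}

We should say plainly what is not proved here.  The most interesting case of
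the question is whether $\THH(R)$, or the algebraic $K$-theory of $R$, can
vanish for an arbitrary nonzero $E_2$-ring spectrum.  A negative answer would
be a first step toward extending the redshift theorem of Burklund, Schlank and
Yuan \cite{BSY} from $E_\infty$-rings to $E_2$-rings.  (Ramzi \cite{Ramzi} has
shown that redshift fails for rigid symmetric monoidal categories in general.)
Theorem \ref{one} answers the question only for tame rings, and Theorem
\ref{two} gives no counterexample on an annulus.

The proof of Theorem \ref{one} rests on the observation that the modules over
$R\otimes R$ carry two monoidal structures, which have the same thick
subcategories but different duals.  Comparing them shows that a change of
framing cannot be detected by thick subcategories.  The relation between
framings and double duals is familiar from the work of Douglas, Schommer-Pries
and Snyder \cite{DSS}.  Tameness is a weak form of the proxy-smallness of
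Dwyer, Greenlees and Iyengar \cite{DGI}, which was studied for diagonals of
commutative rings in \cite{BILP}.  The finite stages of $W$ are versions of the
Weyl $n$-algebras whose factorization homology on closed manifolds was computed
by Markarian \cite{Mar}.  Infinite tensor products have been used to make
modules vanish by Neeman \cite{Nee} and by Dwyer and Palmieri \cite{DP}.

The paper is arranged as follows.  Section \ref{sec2} contains the facts we
need about modules over an $E_2$-algebra, including the comparison of the two
monoidal structures.  Section \ref{sec3} gives examples of tame algebras.  In
Section \ref{sec4} we prove Theorem \ref{one}, treating the annulus first.  In
Section \ref{sec5} we prove Theorem \ref{two} and its corollary, and in Section
\ref{sec6} we extend the vanishing result to higher dimensions.

\section{Modules over an $E_2$-algebra.}\label{sec2}

Fix a commutative ring spectrum $k$, and write $\otimes$ for the derived tensor
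product over $k$.  If $\K$ is a set of modules, $\Loc(\K)$ denotes the smallest
subcategory that contains $\K$ and is closed under shifts and colimits.  If $Y$
is a perfect right module over an algebra $B$, its dual $Y^\vee=\Hom_B(Y,B)$ is
a perfect left module, and $\Hom_B(Y^\vee,Z)\simeq Y\otimes_BZ$.

Let $B$ be an $E_2$-algebra.  We regard it as an associative algebra by
stacking little squares vertically.  Placing squares side by side then gives a
map of associative algebras
\[
\mu:B\otimes B\rightarrow B.
\]
The left $B$-modules form a monoidal category with product
\[
X\odot Z=B\otimes_{B\otimes B}(X\otimes Z).
\]
The unit is $B$, and $\odot$ preserves colimits in each variable
\cite[Section 7.1.2]{HA}.

\subsection{Thick and localizing subcategories.}

Since the unit generates all modules, every localizing subcategory is a
two-sided ideal for $\odot$.  For the same reason every thick subcategory of
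perfect modules is a two-sided ideal among the perfect modules, and every
perfect module has a left dual and a right dual.  We write $X\sim X'$ if the
perfect modules $X$ and $X'$ generate the same thick subcategory.  This
relation does not involve $\odot$.  The next two lemmas are standard in the
symmetric case, and the usual proofs apply.

\begin{lemma}\label{dual}
If $X$ is perfect and $X'$ is a left or right dual of $X$, then $X\sim X'$.
\end{lemma}

\noindent
{\bf Proof.}  By the triangle identities, $X$ is a retract of
$X\odot X'\odot X$ and $X'$ is a retract of $X'\odot X\odot X'$.  Now use the
fact that thick subcategories are ideals. \qed

\begin{lemma}\label{meet}
Let $\K_1$ and $\K_2$ be sets of perfect modules.  A module $N$ that lies in
both $\Loc(\K_1)$ and $\Loc(\K_2)$ lies in $\Loc(\K_1\odot\K_2)$.
\end{lemma}

\noindent
{\bf Proof.}  Choose a cofiber sequence $\Gamma\rightarrow B\rightarrow L$ with
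$\Gamma$ in $\Loc(\K_1)$ and $L$ in its right orthogonal.  This orthogonal is
localizing because the objects of $\K_1$ are compact, so it is an ideal.  Thus
$L\odot N$ lies both in $\Loc(\K_1)$ and in its orthogonal, and is therefore
zero.  Hence $N\simeq\Gamma\odot N$, which lies in $\Loc(\K_1\odot\K_2)$. \qed

\subsection{Rotations.}

Turning the vertical direction through the angle $\pi$ or $-\pi$ gives two
equivalences of associative algebras
\[
\alpha_+,\ \alpha_-:B\rightarrow B^{\op}.
\]
They differ by the automorphism $\theta=\alpha_-^{-1}\alpha_+$ of $B$, which
comes from a full turn.  If $Y$ is a right module, then $\alpha_+^*Y$ and
$\alpha_-^*Y$ are left modules.

The $k$-module $X\odot Z$ is obtained by attaching $X$ and $Z$ to two intervals
on the bottom edge of a square labeled by $B$.  We can slide the left interval
up the left side to the top edge, or the right interval up the right side.  In
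either case $B$ becomes the diagonal bimodule, and the collar of the moving
interval makes a half turn, in opposite senses for the two slides.  With the
appropriate naming of the two senses, this gives natural equivalences of
$k$-modules
\begin{equation}\label{slide}
\alpha_+^*Y\odot Z\ \simeq\ Y\otimes_BZ\ \simeq\ Z\odot\alpha_-^*Y.
\end{equation}

\begin{lemma}\label{rot}
If $Y$ is a perfect right module then
$\alpha_+^*Y\sim Y^\vee\sim\alpha_-^*Y$.
\end{lemma}

\noindent
{\bf Proof.}  By (\ref{slide}) we have
\[
\Hom_B(Y^\vee,Z)\simeq\Hom_B(B,\alpha_+^*Y\odot Z),
\]
naturally in $Z$.  The right side is corepresented by one of the duals of
$\alpha_+^*Y$, so this dual is $Y^\vee$.  The same argument applies to
$\alpha_-^*Y$, and Lemma \ref{dual} finishes the proof. \qed

\medskip

Applied to $R\otimes R$, Lemma \ref{rot} allows us to rotate both factors at
once.  The main point of this section is that we may rotate them separately.

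\begin{proposition}\label{key}
Let $R$ be an $E_2$-algebra.

{\bf (i)} If $Y$ is a perfect right $R\otimes R$-module, then
\[
(\alpha_\epsilon\otimes\alpha_{\epsilon'})^*Y\sim Y^\vee
\]
for all four choices of the signs $\epsilon$ and $\epsilon'$.

{\bf (ii)} If $X$ is a perfect left $R\otimes R$-module, then
$(\theta^i\otimes\theta^j)^*X\sim X$ for all integers $i$ and $j$.
\end{proposition}

\noindent
{\bf Proof.}  Let $R'$ be the $E_2$-algebra obtained from $R$ by reflecting the
horizontal coordinate.  It has the same vertical multiplication as $R$.  A
reflection reverses the sense of rotation, so the maps $\alpha_+$ and
$\alpha_-$ for $R'$ are the maps $\alpha_-$ and $\alpha_+$ for $R$.  Thus
$R\otimes R$ and $R\otimes R'$ are two $E_2$-structures on one associative
algebra, and they have the same relation $\sim$.  Lemma \ref{rot} for the first
gives (i) when $\epsilon=\epsilon'$, and for the second it gives (i) when
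$\epsilon\neq\epsilon'$.

For (ii), write $X=(\alpha_-\otimes\alpha_-)^*Y$.  Then
\[
(\theta\otimes1)^*X=(\alpha_+\otimes\alpha_-)^*Y\sim X
\]
by (i), and similarly for $1\otimes\theta$.  The general case follows by
iteration. \qed

\section{Tame algebras.}\label{sec3}

\begin{definition}
{\rm An associative $k$-algebra $R$ is {\it tame} if there is a set $\K$ of
perfect $R\otimes R^{\op}$-modules with $\Loc(\K)=\Loc(R)$.}
\end{definition}

Here are some $E_2$-algebras to which Theorem \ref{one} applies.

\begin{example}
{\rm If $R$ is smooth, which means that it is perfect as a bimodule, we can
take $\K=\{R\}$.}
\end{example}

\begin{example}\label{formal}
{\rm Let $k$ be a field.  Suppose that the $E_2$-algebra $R$ is formal as an
associative algebra and that $\pi_*R$ is a finitely generated $k$-algebra.
Then $R\otimes R^{\op}$ is formal, with graded-commutative noetherian homotopy.
For such an algebra, Benson, Iyengar and Krause \cite[Theorem 8.1]{BIK} show
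that localizing subcategories are classified by their supports in the
homogeneous prime spectrum.  The support of the bimodule $R$ is the closed set
defined by the diagonal ideal.  The Koszul complex on generators of this ideal
is perfect and has the same support, so $R$ is tame.  Notice that there is no
restriction on the $E_2$-structure.}
\end{example}

The next example shows that a smooth $E_2$-algebra can be very far from
commutative.

\begin{example}
{\rm Let $k={\mathbb C}[u^{\pm1}]$ with $u$ of degree 2, let $G$ be a finite
group, and let $w=\sum_{g\in G}x_g^3$.  Let $R$ be the Hochschild cochain
complex of the category $\MF(w)$ of matrix factorizations.  We use the
following results of Dyckerhoff \cite{Dyc}: such categories are smooth,
\[
\pi_0R={\mathbb C}[x_g]/(x_g^2),\qquad\pi_1R=0,
\]
and the category of perfect bimodules over $\MF(w)$ is $\MF(w(x)-w(y))$.

The singularity of $w(x)-w(y)$ is isolated, so by Takahashi's classification
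\cite{Tak} every nonzero object of the last category generates it.  In
particular the diagonal does, and so the perfect $R$-modules are monoidally
equivalent to the perfect bimodules.  Since smoothness is Morita invariant, $R$
is smooth.

The group $G$ acts on $\MF(w)$ by permuting the variables, and the induced
action on $\pi_0R$ is faithful.  Hence $G$ embeds in the Picard group of $R$.
When $G$ is not abelian, the $E_2$-structure of $R$ therefore does not extend
to an $E_3$-structure.}
\end{example}

\section{The proof of Theorem \ref{one}.}\label{sec4}

Throughout this section $R$ is a tame $E_2$-algebra.  We use the excision
property of factorization homology \cite{AF}: gluing two surfaces along
collared intervals corresponds to the relative tensor product over the algebras
of those intervals.

\subsection{Bands.}

Let $\Delta$ denote $R$, regarded as a left $R\otimes R$-module by means of
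$\mu$.  This is the factorization homology of a square with two marked
intervals on its top edge.  It is obtained from the diagonal bimodule by
restriction along an equivalence $R\otimes R\simeq R\otimes R^{\op}$, so
$\Loc(\Delta)$ is generated by perfect modules.

The framings of the square that are standard on the collars of the two
intervals are classified up to homotopy by $\pi_1SO(2)=\Z$.  A generator acts
by inserting a full turn in one of the collars.  Thus the modules that arise
from these framings are the modules $(\theta^j\otimes1)^*\Delta$.

By a {\it band} we mean a framed 1-handle whose two feet are framed so that
they can be attached to the top edge of the standard square.  The factorization
homology of a band is a right $R\otimes R$-module.

\begin{lemma}\label{band}
Let $H$ be the factorization homology of a band.  There is a set $\Y$ of
perfect right $R\otimes R$-modules such that
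\[
\Loc(\Y)=\Loc(H)\qquad\mbox{and}\qquad\Loc(\Y^\vee)=\Loc(\Delta).
\]
\end{lemma}

\noindent
{\bf Proof.}  Let $\alpha=\alpha_+\otimes\alpha_+$.  Restricting $H$ along
$\alpha$ corresponds to adding to each foot a collar in which the framing makes
a half turn.  The result is a square with two marked intervals of the kind just
considered, so
\[
\alpha^*H\simeq(\theta^j\otimes1)^*\Delta
\]
for some $j$.  Choose a set $\K$ of perfect modules that generates
$\Loc(\Delta)$.  Then $(\theta^j\otimes1)^*\K$ generates $\Loc(\alpha^*H)$, and
Proposition \ref{key}(ii) shows that $\K$ does too.  Define $\Y$ by
$\alpha^*\Y=\K$.  Then $\Y$ generates $\Loc(H)$.  By Proposition \ref{key}(i)
we have $\Loc(\Y^\vee)=\Loc(\K)=\Loc(\Delta)$. \qed

\subsection{The annulus.}

We first treat a surface with a single band, since the idea is easiest to see
there.  In this case excision gives
\[
\Bigl(\int_\Sigma R\Bigr)\otimes_RX\simeq H\otimes_{R\otimes R}\mu^*X.
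\]
Suppose that this is zero, and let $\Y$ be as in Lemma \ref{band}.  Each
$Y\in\Y$ lies in $\Loc(H)$, so
\[
\Hom_{R\otimes R}(Y^\vee,\mu^*X)\simeq Y\otimes_{R\otimes R}\mu^*X=0.
\]
On the other hand $X$ lies in $\Loc(R)$, and hence $\mu^*X$ lies in
$\Loc(\Delta)=\Loc(\Y^\vee)$.  A module that lies in a localizing subcategory
and is orthogonal to its generators is zero.  Thus $X=0$.

\subsection{The general case.}

Any framed open surface $\Sigma$ is obtained from the standard square by
attaching some number $r$ of bands to its top edge.  We use the bottom edge for
the $R$-module structure.  If $r=0$ there is nothing to prove.

Let $A=R^{\otimes2r}$, with one factor for each foot, and let $N$ be the
restriction of $X$ along the horizontal multiplication $A\rightarrow R$.  Let
$H_1,\ldots,H_r$ be the modules associated to the bands.  Then
\begin{equation}\label{exc}
\Bigl(\int_\Sigma R\Bigr)\otimes_RX\simeq
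(H_1\otimes\cdots\otimes H_r)\otimes_AN,
\end{equation}
where $H_i$ is a module over the two factors that belong to the $i$-th band.
The feet of different bands may be interleaved, which is how the genus arises.
The argument below does not depend on their order.

Choose a set $\Y_i$ for $H_i$ as in Lemma \ref{band}.  Write
$A=A_i\otimes B_i$, where $A_i=R\otimes R$ consists of the two factors
belonging to the $i$-th band and $B_i$ consists of the others.

\begin{lemma}\label{supp}
For each $i$, the $A$-module $N$ lies in $\Loc(\Y_i^\vee\otimes B_i)$.
\end{lemma}

\noindent
{\bf Proof.}  The restriction of $N$ to $A_i$ is $\mu^*X$, which lies in
$\Loc(\Delta)=\Loc(\Y_i^\vee)$.  The bar resolution over $B_i$ expresses $N$ as
the realization of a simplicial $A$-module whose $q$-th term is
\[
(\mu^*X\otimes B_i)\otimes B_i^{\otimes q}.
\]
Here $A$ acts only on the part in parentheses.  Each term therefore lies in
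$\Loc(\Y_i^\vee\otimes B_i)$, and so does the realization. \qed

\medskip

Now $A$ is itself an $E_2$-algebra, and the product $\odot$ of $A$-modules is
computed factor by factor on external tensor products.  In particular, for
$Y_i\in\Y_i$ we have
\[
(Y_1^\vee\otimes B_1)\odot\cdots\odot(Y_r^\vee\otimes B_r)
\simeq Y_1^\vee\otimes\cdots\otimes Y_r^\vee.
\]
Lemmas \ref{supp} and \ref{meet} show that $N$ lies in the localizing
subcategory generated by these modules.

Suppose that (\ref{exc}) is zero.  Each $Y_1\otimes\cdots\otimes Y_r$ lies in
$\Loc(H_1\otimes\cdots\otimes H_r)$, so
\[
\Hom_A(Y_1^\vee\otimes\cdots\otimes Y_r^\vee,N)\simeq
(Y_1\otimes\cdots\otimes Y_r)\otimes_AN=0.
\]
It follows that $N=0$, that is, $X=0$.  This proves Theorem \ref{one}. \qed

\section{A ring that vanishes in positive genus.}\label{sec5}

We now work over the sphere spectrum $S$.  For an $E_2$-ring $R$, the bracket
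\[
[\ ,\ ]:\pi_pR\otimes\pi_qR\rightarrow\pi_{p+q+1}R
\]
is the operation defined by the generator of
$\pi_1\Sigma^\infty\C_2(2)\cong H_1(S^1)$.  Here we use a basepoint to regard
$\Sigma^\infty\C_2(2)$ as a summand of $\Sigma^\infty_+\C_2(2)$.

\subsection{Brackets and intersection numbers.}

Let $F_2(M)$ be the space of ordered pairs of distinct points in $M$.

\begin{lemma}\label{sphere}
Let $M$ be a connected oriented $n$-manifold, and let
$\sigma\in H_{n-1}(F_2(M))$ be the class traced out by one point moving over a
small sphere around the other.  If $a\in H_p(M)$ and $b\in H_{n-p}(M)$ have
intersection number $m$, then $m\sigma=0$.
\end{lemma}

\noindent
{\bf Proof.}  Consider the exact sequence
\[
H_n(M\times M)\rightarrow H_n(M\times M,F_2(M))\rightarrow H_{n-1}(F_2(M)).
\]
The Thom isomorphism identifies the middle group with $H_0(M)=\Z$.  The first
map takes $a\times b$ to $\pm m$, and the second takes a generator to
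$\pm\sigma$. \qed

\begin{proposition}\label{unit}
Let $R$ be an $E_2$-ring in which some bracket $[x,\xi]$ is a unit of
$\pi_0R$.  If $\Sigma$ is a connected framed surface of positive genus, then
the unit map $S\rightarrow\int_\Sigma R$ is null.
\end{proposition}

\noindent
{\bf Proof.}  Every such $\Sigma$ contains a punctured torus, so we may assume
that it is one.  A disk near the boundary gives a map of $R$-modules
\[
\iota:R\rightarrow\int_\Sigma R.
\]
The space of framed embeddings of two disks in $\Sigma$ is equivalent to
$F_2(\Sigma)$.  The composite of $\iota$ with the binary operations of $R$
therefore factors as
\[
\Sigma^\infty_+\C_2(2)\otimes R\otimes R\rightarrow
\Sigma^\infty_+F_2(\Sigma)\otimes R\otimes R\rightarrow\int_\Sigma R.
\]
Since $F_2(\Sigma)$ is connected, $\pi_1\Sigma^\infty F_2(\Sigma)$ is
$H_1(F_2(\Sigma))$, and the class that defines the bracket maps to $\pm\sigma$.
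There are two curves in $\Sigma$ with intersection number 1, so $\sigma=0$ by
Lemma \ref{sphere}.  Thus $\iota_*[x,\xi]=0$.  As $\iota$ is $R$-linear and
$[x,\xi]$ is a unit, we have $\iota_*(1)=0$. \qed

\subsection{The construction of $W$.}

Let $S[x]$ be the free associative ring spectrum on a generator of degree 0,
and let $R$ be its topological Hochschild cohomology.  We give $R$ its
$E_2$-structure as a center \cite[Section 5.3]{HA}.  Over an ordinary ground
ring this structure induces Gerstenhaber's bracket; see \cite{Farr}.

The bimodule $S[x]$ is the cofiber of the map $x\otimes1-1\otimes x$ between
free bimodules of rank one.  It is therefore perfect, so the formation of $R$
commutes with change of ground ring.  The same cofiber sequence shows that
\[
R\simeq S[x]\oplus\Sigma^{-1}S[x]
\]
as a spectrum.  Hence $\pi_{-1}R$ maps isomorphically to
$HH^1(\Z[x])=\Z[x]\,\partial_x$.  Also $\pi_0R$ maps onto $HH^0(\Z[x])=\Z[x]$,
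with kernel $\eta\cdot\pi_{-1}R$, and this kernel is nilpotent.

Choose lifts $x\in\pi_0R$ and $\xi\in\pi_{-1}R$ of $x$ and $\partial_x$.  The
image of $[x,\xi]$ in $\Z[x]$ is $\pm\partial_x(x)=\pm1$.  So $[x,\xi]$ is a
unit, and Proposition \ref{unit} applies to $R$.  We define
\[
W=\mathop{\rm colim}\,(R\rightarrow R^{\otimes2}\rightarrow
R^{\otimes3}\rightarrow\cdots),
\]
where each map inserts the unit in the last factor.

\medskip

\noindent
{\bf Proof of Theorem \ref{two}.}
The maps of associative rings $R\rightarrow S[x]\rightarrow S$ induce a map
$W\rightarrow S$, which proves (i).

For (ii), compute the Hochschild cochains of $k[x]$ as the endomorphisms of the
two-term resolution above.  The odd endomorphism $\xi$ that carries one free
bimodule identically to the other is a cycle of square zero.  Together with
$x\otimes1$ it generates a quasi-isomorphic subalgebra
$k[x]\otimes\Lambda(\xi)$.  Now take tensor powers and pass to the colimit.

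For (iii), recall that factorization homology preserves tensor products and
filtered colimits of algebras \cite{AF}.  Thus $\int_\Sigma W$ is the colimit
of the spectra $(\int_\Sigma R)^{\otimes r}$, along the maps that insert the
unit.  If $\Sigma$ has positive genus then these maps are null by Proposition
\ref{unit}, and the colimit is zero.

It remains to consider genus 0.  The 2-sphere has no framing, so $\Sigma$ is
open and has an orientation-preserving embedding in the plane.  The algebra
$\Q[x]$ is smooth and Calabi--Yau.  By the cyclic Deligne conjecture, in the
form proved by Brav and Rozenblyum \cite{BR}, the $E_2$-structure on its
Hochschild cochains $R\otimes\Q$ extends to an action of the framed little
disks.  The same is then true of $W\otimes\Q$, so its factorization homology
depends only on the orientation of $\Sigma$.  The embedding therefore gives a
map
\[
\int_\Sigma W\otimes\Q\rightarrow W\otimes\Q
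\]
that preserves the unit.  The unit of the target is nonzero by (i), and so
$\int_\Sigma W\neq0$. \qed

\medskip

\noindent
{\bf Proof of Corollary \ref{cor}.}
If $\Sigma$ is planar, an oriented embedding in the plane gives a
unit-preserving map $\int_\Sigma R\rightarrow R$ for every framed $E_2$-algebra
$R$.  If it is not planar, take $R=W\otimes\Q$ and choose any framing of
$\Sigma$ compatible with the orientation. \qed

\begin{remark}
{\rm Over a field, each finite stage $R^{\otimes r}\otimes k$ is tame by
Example \ref{formal}.  On an open surface of positive genus its factorization
homology is therefore nonzero, although the unit class in it is zero.  This
explains why the proof of Theorem \ref{one} works with subcategories and not
with the unit.  On an annulus the two questions coincide, because there the
factorization homology is a ring.}
\end{remark}

\section{Higher dimensions.}\label{sec6}

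Over $\Q$, the vanishing argument works in every dimension.

\begin{theorem}
For each $n\geq2$ there is a nonzero $E_n$-algebra $W_n$ over $\Q$ with the
following property.  If $M$ is a connected framed $n$-manifold on which the
intersection pairing
\[
H_p(M;\Q)\otimes H_{n-p}(M;\Q)\rightarrow\Q
\]
is nonzero for some $p$, then $\int_MW_n=0$.  In particular this holds whenever
$M$ is closed.
\end{theorem}

\noindent
{\bf Proof.}  Let $P$ be the free graded-commutative algebra on a class $x$ of
degree 0 and a class $\xi$ of degree $1-n$.  Give it the Poisson bracket of
degree $n-1$ with $[x,\xi]=1$ and $[x,x]=[\xi,\xi]=0$.  The unital little
$n$-cubes operad is formal over $\Q$ \cite{FW}, so there is an $E_n$-algebra
$R$ whose homotopy, with its product and Browder bracket, is $P$.

By Lemma \ref{sphere}, the class $\sigma$ is zero in $H_{n-1}(F_2(M);\Q)$.  As
in the proof of Proposition \ref{unit}, it follows that $1=[x,\xi]$ maps to
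zero in $\pi_0\int_MR$.  Let $W_n$ be the colimit of the tensor powers of $R$.
Its homotopy is the union of the tensor powers of $P$, which is nonzero, while
$\int_MW_n$ is a colimit along null maps.  Finally, when $M$ is closed, the
fundamental class has intersection number 1 with a point. \qed

\end{document}
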